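\documentclass[11pt]{amsart}
\usepackage[OT2,T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\DeclareSymbolFont{cyr}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyr}{"58}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathbb G}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\R}{\mathcal R}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ch}{char}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{ex}[theo]{Example}

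\begin{document}

\title[Smallest counterexamples to the local-global principle]
{The smallest counterexamples to the local-global principle
over two-dimensional henselian fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be the function field of a curve over an excellent henselian discrete valuation ring, or the fraction field of an excellent henselian local domain of dimension two. The residue field is arbitrary. We determine the least dimension of a connected reductive $K$-group whose torsors violate the local-global principle for discrete valuations. It is $4$ if the residue characteristic is not $2$, $\cd_2K\le2$ and the special fibre is a tree, as for $\C((x,y))$ and $\C((x))(y)$. It is $3$ in all other cases, as for every $p$-adic curve. For an algebraically closed residue field of characteristic zero, we characterize the Galois actions for which the principle can fail, and we find the smallest semisimple groups and finite Galois modules that violate it.
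\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The setting}

Let $R$ be an excellent henselian local domain with residue field $k$. Let $K$ be the function field of a regular integral projective $R$-scheme $\X$ of dimension $2$. We consider two situations.

(a) The \emph{semi-global} case: $R$ is a discrete valuation ring and $\X$ is flat over $R$.

(b) The \emph{local} case: $\dim R=2$ and $\X\to\Spec R$ is birational.

After blowing up, the reduced special fibre $X_0$ is a divisor with strict normal crossings. We then call $\X$ a \emph{model}. The dual graph of $X_0$ has one vertex for each component and one edge for each node. It is connected, and a blow-up either adds a leaf or subdivides an edge. We say that $K$ is \emph{tree-like} if this graph is a tree.

Let $\Omega$ be the set of all discrete rank one valuations of $K$, and let $K_v$ be the henselization at $v\in\Omega$. Put
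$$\Sha^i(K,G)=\ker\Bigl[H^i(K,G)\to\prod_{v\in\Omega}H^i(K_v,G)\Bigr].$$
A finite extension $K'/K$ is again of type (a) or (b), and for every $k$ one has
\begin{equation}\label{brauer}
\Sha^2(K',\G_m)=0.
\end{equation}
This follows from \cite[Thm.~1.8(c), Prop.~1.14]{CTOP}; see \cite[\S3]{Hu} and \cite[\S1.1]{CTPS}. It leads to two questions.

\medskip
(1) Is $\Sha^1(K,G)$ trivial when $G$ is connected reductive?

(2) Is $\Sha^2(K,\mu)$ trivial when $\mu$ is a finite Galois module?
\medskip

For $k$ algebraically closed of characteristic zero, positive answers to (1) for $K$-rational groups are in \cite{CTGP,BK,HHK}. Colliot-Th\'el\`ene, Parimala and Suresh \cite{CTPS} showed that both answers are negative in general. They assume that $k$ is separably closed of characteristic not $2$ and that $X_0$ contains a triangle. They obtain a torus of dimension $3$, and from it a finite module and a semisimple group. In the semi-global case with $R$ complete they also treat perfect residue fields, after an unramified extension. Weil restriction of their examples gives tori of dimension $6$ over $\C((x))(y)$ and of dimension $12$ over $\C((x,y))$, and tori over $\Q_p(x)$ for odd $p$.

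Over the first two fields their biquadratic torus itself satisfies the principle \cite[Cor.~6.2]{CTPS}. Mishra \cite{Mi1,Mi2} proved such results for other norm tori over tree-like semi-global fields, and gave further counterexamples. The paper \cite{CHHKPS} expresses the patching obstruction for tori through flasque resolutions. It gives counterexamples, some with tree-like $K$, that come from nontrivial $R$-equivalence over the residue fields. Duality theorems for tori are proved in \cite{CTH,Iz}.

\medskip
\emph{This work does not say whether (1) fails over every field $K$, nor how small a counterexample over a given $K$ can be, even for $K=\C((x,y))$.}

\subsection{The results of this article}

Let $d(K)$ be the least dimension of a connected reductive $K$-group $G$ with $\Sha^1(K,G)\ne1$.

\begin{theo}\label{main}
For every local or semi-global field $K$,
$$d(K)=\begin{cases}4&\text{if $\ch k\ne2$, $\cd_2K\le2$ and $K$ is tree-like,}\\
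3&\text{otherwise.}\end{cases}$$
The minimum is attained by a torus. There is also a semisimple counterexample of type $A_1^{2d(K)}$.
\end{theo}

Thus $d(K)=3$ for the function field of any $p$-adic curve, $p=2$ included, and for $\F_q((x,y))$ and $\mathbb R((x,y))$. For $\C((x,y))$ and $\C((x))(y)$ one has $d(K)=4$. Over these two fields an optimal example comes from the system
\begin{equation}\label{explicit}
\begin{gathered}
(X_1^2+tY_1^2)(X_2^2+stY_2^2)(X_3^2+sY_3^2)=1,\\
(X_2^2+stY_2^2)\bigl(X_4^2-(1+s+t)Y_4^2\bigr)=t(s+t),
\end{gathered}
\end{equation}
with $(s,t)=(x^2/y,\,y/x)$ and $(s,t)=(x/y,\,y)$ respectively.

For residue fields such as $\C$ we find the optimal size for each kind of counterexample in \cite{CTPS}.

\begin{theo}\label{complex}
Let $k$ be algebraically closed of characteristic zero. Put $d=4$ if $K$ is tree-like and $d=3$ otherwise.

\textup{(i)} The least absolute rank of a connected reductive $G$ with $\Sha^1(K,G)\ne1$ is $d$.

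\textup{(ii)} The least order of a finite Galois module $\mu$ with $\Sha^2(K,\mu)\ne0$ is $2^d$.

\textup{(iii)} The least absolute rank of a semisimple $G$ with $\Sha^1(K,G)\ne1$ is $2d$.
\end{theo}

Parts (ii) and (iii) follow from Theorem \ref{criterion}. Given a finite group acting on the fundamental group of $G$, that theorem decides by a finite computation whether all the corresponding forms satisfy the principle. We do not determine the three minima of Theorem \ref{complex} for other residue fields.

\medskip
The equations are introduced in \S\ref{equations}. In \S\ref{local} we prove two parity laws for their solutions. The first is an instance of the higher reciprocity obstruction of \cite{CTPS}. The second occurs only in residue characteristic $2$. The examples are built in \S\ref{examples}. Without a loop in $X_0$, something else must force the parities on the two sides of a node. This is the role of the second equation in \eqref{explicit}.

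The lower bounds rest on a formula for $\Sha$ in terms of decomposition groups (\S\ref{formula}). It is related to the formulas of \cite{CHHKPS}, but it uses no patching, covers the local case and allows arbitrary ramification. It is applied in \S\ref{small} and \S\ref{closed}.

\medskip
For $z\in\X$ we write $\kappa(z)$ for the residue field and $K_z$ for the fraction field of the henselian local ring. Every finite subset of $\X$ lies in an affine open set. Its semi-local ring is factorial, and we use the Chinese remainder theorem in it freely. We write $M\{\ell\}$ for $\ell$-primary torsion and $M_H$ for coinvariants.

\section{Two systems of norm equations}\label{equations}

\subsection{Reminders}

\begin{lem}\label{centre}
A $K$-variety with a point in $K_z$ for every $z\in X_0$ has a point in $K_v$ for every $v\in\Omega$.
\end{lem}

\begin{proof}
The group $1+\m_R$ is $\ell$-divisible for $\ell\ne\ch k$, so $v$ vanishes on it. Hence $v\ge0$ on $\m_R$. Applying this to $r^n\pi$, with $0\ne\pi\in\m_R$, gives $v(r)\ge0$ for all $r\in R$. So $v$ has a centre $z\in\X$, and $K_z\subset K_v$.

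Suppose $z\notin X_0$. The closure of $z$, which we call a \emph{horizontal curve}, is finite over $R$. It is therefore the spectrum of a henselian local ring and has a single closed point $y$. The ring $\mathcal O^h_{\X,y}$ has exactly one prime above $z$, with the same residue field. Thus $K_y\subset K_z$.
\end{proof}

\begin{lem}\label{cd}
\textup{(i)} Let $\ell\ne\ch k$ and $\cd_\ell K\le2$. Then $\cd_\ell\kappa(z)\le1$ for $z$ of codimension one, and $\cd_\ell\kappa(z)=0$ for $z$ closed.

\textup{(ii)} If $\ch k\ne2$ and $\cd_2\kappa(z)=0$ for all closed $z$, then $\cd_2K\le2$.
\end{lem}

\begin{proof}
For (i), use $\cd_\ell F=\cd_\ell\kappa+1$ for a henselian discretely valued field $F$ with residue field $\kappa$.

For (ii), recall that $\cd_2$ of a field that is not formally real is unchanged by finite extensions \cite{Se65}. So $\cd_2k(\sqrt{-1})=0$. For strictly henselian $R$ one has $\cd_2K\le2$, by Tsen's theorem in case (a) and by the affine Lefschetz theorem \cite[Exp.~XV]{ILO} in case (b). Hence $\cd_2K(\sqrt{-1})\le2$, and it remains to see that $K$ has no ordering.

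Given an ordering, the convex hull of $R$ is a valuation ring with formally real residue field. Its centre lies on $X_0$, because $1+\m_R$ consists of squares. By the Artin--Lang theorem some closed point then has formally real residue field. This contradicts the hypothesis.
\end{proof}

\subsection{The equations and their groups}

Let $n\in\{3,4\}$, let $K_1,\dots,K_n$ be \'etale quadratic $K$-algebras, and let $c\in K^\times$. Over a field $F\supset K$ we consider the following system, whose unknowns $f_i$ are norms from $(K_i\otimes F)^\times$:
$$(E_3)\quad f_1f_2f_3=c,\qquad\qquad (E_4)\quad f_1f_2f_3=1,\quad f_2f_4=c.$$
We call $(E_n)$ a \emph{counterexample} if it is solvable in every $K_v$ but not in $K$.

\begin{lem}\label{groups}
If $(E_n)$ is a counterexample, then $\Sha^1(K,-)$ is nontrivial for a torus of dimension $n$ and for a semisimple group of type $A_1^{2n}$.
\end{lem}

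\begin{proof}
The left sides define a homomorphism $\nu:\prod R_{K_i/K}\G_m\to\G_m^{n-2}$ that is surjective on cocharacters. Its kernel $Q$ is a torus of dimension $n+2$, and $H^1(F,Q)$ is the cokernel of $\nu$ on $F$-points. This cokernel is killed by $2$. The right side $\gamma$ of the system gives a nonzero class in $\Sha^1(K,Q)$.

The intersection of $Q$ with $\G_m^n$ is isomorphic to $\G_m^2$. The torus $T=Q/\G_m^2$ has dimension $n$, and $H^1(F,Q)\to H^1(F,T)$ is injective by Hilbert's Theorem 90, as in \cite[\S3.1]{CTPS}. So $\Sha^1(K,Q)\subset\Sha^1(K,T)$.

For the second group we use flat cohomology and Serre's method \cite[III.4.7]{SeCG}. Let $\tilde G=\prod R_{K_i/K}SL_2$, with centre $Z$. Let $\mu$ be the kernel of $\nu:Z\to\mu_2^{n-2}$, and put $G=\tilde G/\mu$. Let $\xi\in H^1(K,G)$ be the image of $\gamma\in H^1(K,Z/\mu)$. Since $H^1(F,\tilde G)=1$, the class $\xi_F$ is trivial exactly when its image in $H^2(F,\mu)$ is zero. This says that $\gamma$ comes from $H^1(F,Z)$, that is, that $(E_n)$ is solvable in $F$.
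\end{proof}

\section{Local computations}\label{local}

Let $B$ be an excellent regular local ring of dimension $2$, with parameters $(s,t)$ and fraction field $F$.

\subsection{Residue characteristic different from 2}

Write $N(a)$ for the group of nonzero values of $X^2+aY^2$. Over a henselian discretely valued field of residue characteristic not $2$, the following facts are standard.
\begin{itemize}
\item If $v(a)$ is odd, $N(a)$ is the union of the square classes of $1$ and $a$.
\item If $a$ is a unit and $-\bar a$ is not a square, $v$ is even on $N(a)$.
\item If $a,u$ are units, $u\in N(a)$ if and only if $(\bar u,-\bar a)=0$.
\end{itemize}

\begin{prop}\label{tame}
Suppose $2\in B^\times$. If $f\in N(st)\cap N(s)N(t)$, then $v_s(f)\equiv v_t(f)\pmod2$.
\end{prop}

\begin{proof}
We may assume $B$ strictly henselian, so that $-1$ is a square. Since $(f,st)=0$, we have $\alpha:=(f,s)=(f,t)$ in $\Br F$.

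Let $\pi$ be a prime not dividing $st$. If $v_\pi(f)$ is odd, then $st$ and one of $s,t$ are squares in $\kappa(\pi)$, so $s$ is a square there. Hence $\alpha$ is unramified at $\pi$ in all cases. Its residues along $t=0$ and $s=0$ are $\bar s^{\,v_t(f)}$ and $\bar t^{\,v_s(f)}$. The reciprocity law at the closed point \cite[Prop.~1.7]{Kato} says that the valuations of these residues have even sum.
\end{proof}

\subsection{Residue characteristic 2}

If $1-4a\ne0$, write $[a]$ for the \'etale algebra defined by $z^2-z+a=0$, and $N[a]$ for its group of nonzero norms. If $a\ne0$, then $a\in N[a]$. Put $a*b=a+b-4ab$. In $H^1(-,\Z/2)$ the class of $[a*b]$ is the sum of the classes of $[a]$ and $[b]$, in every characteristic.

\begin{prop}\label{wild}
Suppose $2\in tB$. Let $a=1/s$ and $b=\varepsilon s/t$, with $\varepsilon\in B$. If $f\in N[b]\cap N[a]N[a*b]$, then $v_t(f)$ is even.
\end{prop}

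\begin{proof}
The field $[a]$ is the fraction field of $B'=B[\zeta]$, where $\zeta^2-s\zeta+s=0$. This ring is local with maximal ideal $(t,\zeta)$, hence regular and factorial. Its discriminant is $s(s-4)$. The algebra $[b]$ is \'etale over $B[1/t]$, because $1-4b\in B^\times$.

Let $\pi$ be a prime of $B$ other than $t$. We claim that $\pi^{v_\pi(f)}\in B^\times N[a]$. The primes $s$ and $4-s$ are the norms of $\zeta$ and $2-\zeta$. A prime that splits in $B'$ is a norm up to a unit. If $\pi$ is inert in $[a]$, it is inert in $[b]$ or in $[a*b]$, and either possibility makes $v_\pi(f)$ even. This proves the claim. Therefore
$$f\in\eta\,t^{v_t(f)}N[a]\qquad\text{for some }\eta\in B^\times.$$

Now complete $F$ along $s=0$. There $[b]$ splits, so $f\in N[a]$. The extension $[a]$ is Eisenstein, so a unit that is a norm has square residue. Thus $\bar\eta\,\bar t^{\,v_t(f)}$ is a square in the fraction field of $B/s$, and $v_t(f)$ is even.
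\end{proof}

\section{The local-global principle fails over every \texorpdfstring{$K$}{K}}\label{examples}

By Lemma \ref{centre}, local solvability need only be checked at the points of the special fibre of one model.

\subsection{Dimension four}

\begin{prop}\label{four}
Suppose $\ch k\ne2$. Then some $(E_4)$ is a counterexample. Moreover, for every $r\ge1$ there is a torus $T$ of dimension $4$ with $(\Z/2)^r\subset\Sha^1(K,T)$.
\end{prop}

\begin{proof}
Take a component $C$ of $X_0$ and blow up $r$ points of $C$ that are not nodes. Let $C_1,\dots,C_r$ be the exceptional curves, and let $m_i=C\cap C_i$. In the semi-local ring at the $m_i$, choose equations $s$ of $C$ and $t$ of $\sum C_i$.

By weak approximation choose $c_i\in K^\times$ such that $c_i/st$ has value $1$ at the generic point of $C_i$, and $c_i$ has value $1$ at the generic points of all other components. There is a finite set $\Sigma$ of closed points such that, for all $z\in X_0\setminus\Sigma$ and all $i$, one of $c_i$ and $c_i/st$ lies in $1+\m_z$. Now choose $e\in K^\times$ with value $1$ on $\Sigma$, whose restriction to each of $C,C_1,\dots,C_r$ has a simple zero somewhere.

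Let $K_1,\dots,K_4$ be given by the square roots of $-t,-st,-s,e$. The system $(E_4)$ asks for
$$f\in N(st)\cap N(s)N(t)\qquad\text{with}\qquad cf\in N(-e).$$
Let $c$ be a nonempty product of distinct $c_i$. At $z\in\Sigma$ the element $e$ is a square, and $f=1$ is a solution. At any other point of $X_0$, one of $f=1$ and $f=st$ is a solution.

Suppose $f$ is a solution over $K$, and let $c_i$ be a factor of $c$. Since $e$ is a unit with nonsquare residue along $C$ and $C_i$, both $v_C(cf)$ and $v_{C_i}(cf)$ are even. So $v_C(f)$ is even and $v_{C_i}(f)$ is odd. This contradicts Proposition \ref{tame} at $m_i$. In the notation of Lemma \ref{groups}, the $c_i$ thus generate a subgroup $(\Z/2)^r$ of $\Sha^1(K,Q)\subset\Sha^1(K,T)$.
\end{proof}

\begin{ex}\label{chart}
Consider \eqref{explicit}. For $\C((x))(y)$, blow up the point $x=y=0$ of $\mathbf P^1_{\C[[x]]}$. For $\C((x,y))$, blow up the origin, and then the point $y/x=0$ of the exceptional curve. In both cases $X_0$ consists of two lines $C,C'$, with coordinates $t,s$ respectively, meeting at a point $m$ with parameters $(s,t)$.

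The function $s/t$ vanishes on $C\setminus\{m\}$, and $t/s$ vanishes on $C'\setminus\{m\}$. So $c=t(s+t)$ is a square at the points of the first set, and $st$ times a square at those of the second. The argument above applies with $\Sigma=\{m\}$ and $e=1+s+t$.
\end{ex}

\subsection{Dimension three in residue characteristic 2}

\begin{prop}\label{two}
If $\ch k=2$, some $(E_3)$ is a counterexample.
\end{prop}

\begin{proof}
Choose a closed point $x\in X_0$, not a node, with $\kappa(x)\ne\F_2$. Choose a nonzero $\lambda\in\kappa(x)$ of the form $\beta^2+\beta$. Let $(t,w)$ be parameters at $x$, with $t$ an equation of $X_0$. Put
$$u=w/t,\qquad a_1=\frac{\lambda_1}{u},\qquad a_2=\frac{\lambda_2}{u-1},\qquad c=\frac{u(u-1)}{t},$$
where $\lambda_1,\lambda_2\in\mathcal O_{\X,x}$ are lifts of $\lambda$, chosen as follows.

Given a finite set $\Sigma$ of closed points other than $x$, one can choose $\lambda_i$ so that $a_i$ is regular and vanishes on $X_0$ near $\Sigma$. Indeed, $1/u$ and $1/(u-1)$ vanish along the component through $x$, and no other curve meeting $\Sigma$ contains $x$. So it suffices to take $\lambda_i$ in the semi-local ring at $\Sigma\cup\{x\}$, divisible by high powers of the equations of finitely many curves that miss $x$.

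Do this for $a_1$ with a set $\Sigma$ that meets every component. Then $a_1\in\m_z$ for all but finitely many closed points $z$ of $X_0$, and for its generic points. Do it for $a_2$ with $\Sigma$ the set of exceptions other than $x$. Now one of $[a_1],[a_2]$ splits over $K_z$ for every $z\in X_0\setminus\{x\}$. Put
$$K_1=[c*a_1],\qquad K_2=[c*a_2],\qquad K_3=[a_1*a_2].$$
Wherever $[a_i]$ splits, $K_i\simeq[c]$ and $c$ is a norm from $K_i$, so $(E_3)$ is solvable.

Blow up $x$. The exceptional line $C$ has coordinate $u$, and $t$ is an equation of $C$ away from $u=\infty$. There $t$ divides $2$. The algebra $[a_2]$ splits at $u=0$, and $[a_1]$ splits at $u=1$ and $u=\infty$. At any other point $z$ of $C$, closed or not, the $a_i$ are regular and $1/c\in\m_z$. Hence $K_3$ is \'etale at $z$, and
$$(c*a_1)/c=1+a_1/c-4a_1\in1+\m_z$$
is a norm from $K_3\otimes K_z$ by Hensel's lemma. Since $c*a_1$ is a norm from $K_1$, the system is solvable at $z$.

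Suppose $c=f_1f_2f_3$ over $K$. At the point $u=0$ we have $K_2\simeq[c]$ and $K_3\simeq[a_1]$. Proposition \ref{wild}, with $s=1/a_1$ and $b=c$, shows that $v_C(f_2/c)$ is even. In the same way, the point $u=1$ shows that $v_C(f_1/c)$ is even. Finally $K_3$ is inert along $C$, because $\bar a_1+\bar a_2$ has a simple pole. So $v_C(f_3)$ is even. It follows that $v_C(c)$ is even, whereas $v_C(c)=-1$.
\end{proof}

Here the $K_i$ are the quadratic subfields of a biquadratic extension. So in residue characteristic $2$ the torus of \cite{CTPS} fails even when $K$ is tree-like.

\subsection{Dimension three when \texorpdfstring{$\cd_2K>2$}{cd2 K > 2}}

\begin{prop}\label{even}
If $\ch k\ne2$ and $\cd_2K>2$, some $(E_3)$ is a counterexample.
\end{prop}

\begin{proof}
By Lemma \ref{cd}, the residue field of some closed point has a finite separable extension $k'$ containing a nonsquare. After two blow-ups, $X_0$ has a component $C\simeq\mathbf P^1_{k'}$. Choose distinct $k'$-points $x,y$ of $C$ that are not nodes. Let $\X'$ be the blow-up of $x$, with exceptional line $C'$ and node $m=C\cap C'$. Choose a $k'$-point $y'\ne m$ of $C'$. Choose local equations $s,t$ of $C,C'$ at $m$ such that $-t(y)$ and $-s(y')$ are defined and are nonsquares.

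Take a finite set of closed points of $\X'$ that contains $m,y,y'$ and meets every component. In its semi-local ring choose $c$ equal to $1$ on all components other than $C'$, such that $c|_{C'}$ has a simple zero at $y'$. Let $\Sigma$ be the finite set of points of these other components where $c$ is not regular. We view $\Sigma$ as a subset of $\X\setminus\{x,y\}$. On $\X$ choose $c'$ with value $1$ on $\Sigma\cup\{x\}$, such that $c'|_C$ has a simple zero at $y$. Then $c'$ has value $1$ at every point of $C'$.

Consider the equation
$$c=f_1f_2f_3,\qquad f_1\in N(t),\quad f_2\in N(stcc'),\quad f_3\in N(s).$$
At each point of $X_0'$, one of $c,c'$ is a square. Since $t\cdot stcc'\cdot s=cc'(st)^2$, the equation is solvable there.

Suppose it has a solution over $K$. Both $c$ and $c'$ are squares at $m$, so Proposition \ref{tame} gives $v_C(f_2)\equiv v_{C'}(f_2)\pmod 2$.

Along $C$, the element $c$ is a square and $v_C(f_1)$ is even. If $v_C(f_2)$ were odd, then $v_C(f_3)$ would be odd, and $f_1$ would equal $tc'$ up to a square. This would give $(\bar c',-\bar t)=0$ in $\Br\kappa(C)$. But this class has nontrivial residue at $y$. So $v_C(f_2)$ is even.

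Along $C'$, both $f_2$ and $f_3$ now have even valuation, and hence so does $f_1$. Then $f_1$ and $f_2$ are squares in the henselization, and $(\bar c,-\bar s)=0$ in $\Br\kappa(C')$. But this class has nontrivial residue at $y'$.
\end{proof}

\begin{ex}
Let $K=\Q_p(x)$ with $p$ odd, and let $\varepsilon\in\Z_p^\times$ be a nonsquare. One may take $s=p/x$, $t=x$, $c=1+\varepsilon s$ and $c'=1+\varepsilon t$.
\end{ex}

\subsection{Dimension three in the presence of a loop}

The next statement adapts the triangle of \cite[\S5]{CTPS}.

\begin{prop}\label{loop}
If $\ch k\ne2$, $\cd_2K\le2$ and $K$ is not tree-like, some $(E_3)$ is a counterexample.
\end{prop}

\begin{proof}
After blowing up a node if necessary, $X_0$ contains a cycle $C_1,\dots,C_{2r}$ of even length, with nodes $m_i\in C_i\cap C_{i+1}$. In the semi-local ring at the $m_i$, choose equations $s$ of $\sum C_{2j-1}$ and $t$ of $\sum C_{2j}$. Let $\Sigma$ be the set of singular points of the union of the supports of $\operatorname{div}s$ and $\operatorname{div}t$.

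The curve through $m_1$ defined there by $s+t=0$ is horizontal, so it contains no other closed point. We can therefore choose a local equation $c$ of it that is a unit on $\Sigma\setminus\{m_1\}$ and at all generic points of $X_0$. Consider $c=f_1f_2f_3$ with $f_1\in N(t)$, $f_2\in N(st)$, $f_3\in N(s)$.

By Lemma \ref{cd}, units at closed points are squares in the henselization. At a closed point outside $\Sigma$, one of $-s,-t,-st$ is thus a square. On $\Sigma\setminus\{m_1\}$, $c$ is a square. At $m_1$, $c$ equals $(s^2+st)/s$ up to a square. At a generic point of $X_0$, one of $s,t,st$ has even valuation, and the corresponding norm group contains all units by Lemma \ref{cd}. So the equation is locally solvable.

Given a solution over $K$, apply Proposition \ref{tame} to $f_2$ at $m_i$ for $i\ne1$, and to $f_2/(s^2+st)$ at $m_1$. The sum $v_{C_i}(f_2)+v_{C_{i+1}}(f_2)$ is then odd for $i=1$ only. Adding over $i$ gives a contradiction.
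\end{proof}

\section{The Bloch--Ogus complex and a formula for \texorpdfstring{$\Sha$}{Sha}}\label{formula}

\subsection{Flasque resolutions}

Let $\Gamma$ be a finite group and $M$ a finitely generated $\Gamma$-module. Following \cite{CTS}, choose an exact sequence
$$0\to N\to P\to M\to0$$
with $P$ a permutation lattice and $P^H\to M^H$ onto for every subgroup $H$. Then $H^1(H,N)=0$ for all $H$. For subgroups $H$ and $I\trianglelefteq D$, define finite groups
$$\Phi(H)=(N_H)_{\rm tors}=\hat H^{-1}(H,N),\qquad
\R(D,I)=\Coker\bigl[(P_I)^D\to(M_I)^D\bigr].$$
Note that $\R(D,1)=0$. If $H'\subset H$ has index prime to $\ell$, corestriction maps $\Phi(H')\{\ell\}$ onto $\Phi(H)\{\ell\}$.

\begin{lem}\label{algebra}
\textup{(i)} If $I$ has cyclic Sylow $\ell$-subgroups, then $N_I\otimes\Z_\ell$ is torsion-free and $\R(D,I)\{\ell\}=H^1(D/I,N_I\otimes\Z_\ell)$.

\textup{(ii)} Let $A=\langle\sigma,\tau\rangle$ be abelian. Then $\Phi(A)\simeq\R(A,\langle\sigma\rangle)$. This group is the quotient of $\{m\in M:(\tau-1)m\in(\sigma-1)M\}$ by
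$$(\sigma-1)M+\sum_{i\in\Z,\ j\ge1}(1+\tau+\dots+\tau^{j-1})M^{\sigma^i\tau^j}.$$
In particular, elements fixed by $\tau$ or by $\sigma\tau$ have trivial class.

\textup{(iii)} The group $\Phi(A)$ vanishes in each of the following cases:

\quad\textup{(a)} $(\sigma-1)M\cap(\tau-1)M=(\sigma-1)(\tau-1)M$ for some pair of generators;

\quad\textup{(b)} $M\subset M'\oplus M''$, where $A$ acts on $M'$ through a cyclic group and on $M''$ through a group of order at most $2$.
\end{lem}

\begin{proof}
For $H$ cyclic, $\Phi(H)\simeq H^1(H,N)=0$. So in (i) we have $\Phi(I)\{\ell\}=0$. The sequence $0\to N_I\to P_I\to M_I\to0$ is then exact after tensoring with $\Z_\ell$, and its cohomology gives (i).

In (ii), $N_\sigma$ is a lattice over the cyclic group $A/\langle\sigma\rangle$. Hence
$$\Phi(A)=\hat H^{-1}(A/\langle\sigma\rangle,N_\sigma)\simeq H^1(A/\langle\sigma\rangle,N_\sigma)=\R(A,\langle\sigma\rangle).$$
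The group $(P_\sigma)^\tau$ is generated by sums over orbits of basis vectors, and these have the displayed form. Conversely, every displayed element comes from $(P_\sigma)^\tau$, because invariants lift to $P$.

By (ii), $\Phi(A)$ is additive in $M$, and we may replace $A$ by any quotient through which it acts. In case (a), every class is represented by an element of $M^\tau$. In case (b), the image of $A$ is either cyclic or the product of its images on $M'$ and $M''$. It therefore has generators with $(\sigma-1)M\cap(\tau-1)M=0$.
\end{proof}

Now let $\Gamma=\Gal(L/K)$, and let $S$, $S_P$ be the tori with cocharacter lattices $N$, $P$. By \eqref{brauer}, $\Sha^2(K,S_P)=0$. If $M$ is the cocharacter lattice of a torus $T$, we have $1\to S\to S_P\to T\to1$. If $M=\mu(-1)$ is finite and $\ch K=0$, we have $1\to\mu\to S\to S_P\to1$. Since $H^1(F,S_P)=0$ for every $F\supset K$, we get respectively
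\begin{equation}\label{shift}
\Sha^1(K,T)\simeq\Sha^2(K,S),\qquad\Sha^2(K,\mu)\simeq\Sha^2(K,S).
\end{equation}

\subsection{Fields of cohomological dimension two}

Fix a prime $\ell\ne\ch k$. For $F\supset K$ put $L_F=L\otimes_KF$, and write $B(-)=\Br(-)\{\ell\}$.

\begin{lem}\label{tor}
If $\cd_\ell F\le2$, there are isomorphisms, natural in $F$,
$$H^2(F,S)\{\ell\}\simeq(N\otimes B(L_F))_\Gamma,\qquad
H^1(F,S)\{\ell\}\simeq\Tor_1^{\Z\Gamma}(N,B(L_F)).$$
\end{lem}

\begin{proof}
Let $N$ vary over all $\Gamma$-lattices. Corestriction gives a map $(N\otimes B(L_F))_\Gamma\to H^2(F,S)\{\ell\}$, which is bijective for free $N$ by Shapiro's lemma. Both sides are right exact, since $H^3(F,-)\{\ell\}$ vanishes on tori. So the map is always bijective. For the second statement, take $0\to N'\to N''\to N\to0$ with $N''$ free. Both groups are then the kernel of $(N'\otimes B(L_F))_\Gamma\to(N''\otimes B(L_F))_\Gamma$.
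\end{proof}

The next lemma is a form of the Kottwitz homomorphism \cite[\S7]{Ko}.

\begin{lem}\label{kottwitz}
Let $F\supset K$ be henselian and discretely valued, with residue field $\kappa$ of characteristic not $\ell$ and $\cd_\ell\kappa\le1$. Let $D$ and $I$ be the images in $\Gamma$ of its Galois and inertia groups. Then $H^1(F,S)\{\ell\}\simeq\R(D,I)\{\ell\}$, compatibly with unramified extensions of $F$.
\end{lem}

\begin{proof}
Let $q$ be the $\ell$-part of $|\Gamma|$. By the Kummer sequence, $H^1(F,S)\{\ell\}$ is the kernel of $H^2(F,S[q])\to H^2(F,S[\ell^\infty])$. For an $\ell$-primary torsion $\Gamma$-module $V$, the Hochschild--Serre sequence gives $H^2(F,V(1))=H^1(\kappa,V_I)$.

Put $W=N_I\otimes\Q_\ell/\Z_\ell$. By Lemma \ref{algebra}(i), $N_I/q=W[q]$. Our kernel is therefore that of $H^1(\kappa,W[q])\to H^1(\kappa,W)$, namely $W^D/q$. Finally, $W^D$ is an extension of $H^1(D/I,N_I\otimes\Z_\ell)$, which is killed by $q$, by a divisible group.
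\end{proof}

\subsection{The formula}

For the rest of this section, assume $\cd_\ell K\le2$. Assume also that $\ell=2$ or that $k$ is algebraically closed. By Lemma \ref{cd}, the residue field of each closed point of $\X$ contains $\mu_{\ell^\infty}$ and has no extension of degree divisible by $\ell$.

Choose a $\Gamma$-equivariant model $\Y\to\X$ of $L$ with the following property. The special fibre $Y_0$ and the curves with nontrivial inertia form a divisor with strict normal crossings, in which distinct conjugate components are disjoint. Such a model is obtained from the normalization of $\X$ by successively blowing up the orbits of offending points and normalizing \cite{Li}.

For a curve $w$ on $\Y$, let $D_w$ and $I_w$ be its decomposition and inertia groups. For a closed point $y$, let $\Gamma_y$ be its stabilizer. If $w$ is a component of $Y_0$ through $y$, then $I_w\subset\Gamma_y\subset D_w$. Let $L_{w,y}$ be the henselization of $L$ at the rank two valuation defined by $y\in w$, and put $K_{w,y}=L_{w,y}^{\Gamma_y}$. The double residue identifies $B(L_{w,y})$ with $\Q_\ell/\Z_\ell(-1)\simeq\Q_\ell/\Z_\ell$, on which $\Gamma_y$ acts trivially.

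We have $\Tor_1^{\Z H}(N,\Q_\ell/\Z_\ell)=\Phi(H)\{\ell\}$. So Lemmas \ref{tor} and \ref{kottwitz} give isomorphisms
\begin{equation}\label{theta}
\R(\Gamma_y,I_w)\{\ell\}\simeq H^1(K_{w,y},S)\{\ell\}\simeq\Phi(\Gamma_y)\{\ell\}.
\end{equation}

\begin{theo}\label{sha}
There is an exact sequence
$$\bigoplus_w\R(D_w,I_w)\{\ell\}\to\bigoplus_y\Phi(\Gamma_y)\{\ell\}\to\Sha^2(K,S)\{\ell\}\to0.$$
Here $w$ runs over the orbits of components of $Y_0$, and $y$ over the orbits of nodes. For $y\in w$, the first map is the natural map $\R(D_w,I_w)\to\R(\Gamma_y,I_w)$ followed by \eqref{theta}. It is zero on orbits that are not incident.
\end{theo}

\begin{proof}
We first show that the Bloch--Ogus complex
\begin{equation}\label{BO}
0\to B(L)\to\bigoplus_{w\in\Y^{(1)}}B(L_w)\to\bigoplus_{y\in\Y^{(2)}}\Q_\ell/\Z_\ell(-1)\to0
\end{equation}
is exact (compare \cite[Prop.~2.1]{CTPS}). Here $B(L_w)=H^1(\kappa(w),\Q_\ell/\Z_\ell)$ by Lemma \ref{cd}. A class with no residues lies in $\Br\Y$. It vanishes at every point of $Y_0$, hence in every henselization, so it is zero by \eqref{brauer}. A regular horizontal curve through each $y$ gives surjectivity on the right.

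By absolute purity \cite[Exp.~XVI]{ILO}, the middle homology is the term $E_2^{1,2}$ of the coniveau spectral sequence for $\mu_{\ell^\infty}$. In dimension two no further differential meets this term, so it is a subquotient of $H^3(\Y,\mu_{\ell^\infty})$. By proper base change this group is $H^3(Y_0,\mu_{\ell^\infty})$. That is the sum of the corresponding groups for the components, which vanish by localization and Lemma \ref{cd}. The same argument applies to the henselian local ring at any closed point of $\Y$.

Let $v$ run over the restrictions to $K$ of the $w\in\Y^{(1)}$. Apply $\Tor^{\Z\Gamma}_*(N,-)$ to \eqref{BO} and use Lemma \ref{tor}. We get an exact sequence
$$\bigoplus_vH^1(K_v,S)\{\ell\}\xrightarrow{\ \partial\ }\bigoplus_{y\in\Y^{(2)}/\Gamma}\Phi(\Gamma_y)\{\ell\}\to H^2(K,S)\{\ell\}\to\bigoplus_vH^2(K_v,S)\{\ell\}.$$

The kernel of the last map is $\Sha^2(K,S)\{\ell\}$. Indeed, the analogue of \eqref{BO} for $\mathcal O^h_{\Y,y}$ is split $\Gamma_y$-equivariantly by a component of $Y_0$ through $y$. By Lemma \ref{tor}, a class in the kernel therefore vanishes over $L_y^{\Gamma_y}$ for every closed point $y$. Any valuation in $\Omega$ that is not among the $v$ has an extension to $L$ centred at some $y$, and its henselization contains $L_y^{\Gamma_y}$.

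It remains to compute $\Coker\partial$. A horizontal curve contributes only at its unique closed point $y$. If $y$ is a node, the curve has trivial inertia, and it contributes nothing because $\R(D,1)=0$.

If $y$ is not a node, let $H$ be a Sylow $\ell$-subgroup of $\Gamma_y$. It acts trivially on $\kappa(y)$ and has order invertible in $\kappa(y)$. So $\mathcal O^h_{\Y,y}$ has a parameter transverse to $Y_0$ that is an eigenvector of $H$. This parameter defines a regular horizontal curve $w$ on $\Y$ with $H\subset D_w$. The contribution of $w$ is the corestriction $\Phi(D_w)\{\ell\}\to\Phi(\Gamma_y)\{\ell\}$, which is onto.

Thus only the nodes and the components of $Y_0$ remain. A node lies on at most one component in each orbit. So for $y\in w$, the map $\partial$ is induced by $B(L_{K_v})\to B(L_{K_{w,y}})$. It is the restriction $H^1(K_v,S)\to H^1(K_{w,y},S)$, which Lemma \ref{kottwitz} identifies with the stated map.
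\end{proof}

\begin{cor}\label{tree}
Suppose that $K$ is tree-like, and that $\R(D_w,I_w)\{\ell\}\to\R(\Gamma_y,I_w)\{\ell\}$ is onto for every node $y$ and every component $w$ through it. Then $\Sha^2(K,S)\{\ell\}=0$.
\end{cor}

\begin{proof}
The orbits of components and nodes form the dual graph $\mathcal G$ of the special fibre of the normal scheme $\Y/\Gamma$. A model of $K$ dominating $\Y/\Gamma$ has connected fibres over it, so its dual graph contains a subdivision of $\mathcal G$. Hence $\mathcal G$ is a tree. Choose a root and move outwards. Any prescribed value on an edge can be obtained by a suitable choice at its outer vertex, so the first map of Theorem \ref{sha} is onto.
\end{proof}

\section{Groups of dimension at most three}\label{small}

The following lemma can also be deduced from Kunyavski\u\i's study of three-dimensional tori \cite{Ku}.

\begin{lem}\label{rank3}
Let $A=\langle\sigma,\tau\rangle$ be an abelian $2$-group and $M$ an $A$-lattice of rank at most $3$. If $\Phi(A)\ne0$, then $M^A=0$ and $(M_\sigma)_{\rm tors}$ has order $2$.
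\end{lem}

\begin{proof}
If $M\otimes\Q$ has at most two distinct nontrivial irreducible constituents, Lemma \ref{algebra}(iii)(b) gives $\Phi(A)=0$. So it has three, each of dimension one. Then $A$ acts through $(\Z/2)^2$ by the three nontrivial characters. In particular $M^A=0$, and $\sigma$ has eigenvalues $1,-1,-1$.

As a lattice over the involution $\sigma$, $M$ is thus $\Z\oplus(\Z^-)^2$ or $\Z[\Z/2]\oplus\Z^-$, where $\Z^-$ is the sign lattice. In the first case the two eigenlattices decompose the $A$-module $M$ into summands of rank at most $2$, and $\Phi(A)=0$. In the second case $(M_\sigma)_{\rm tors}=\Z/2$.
\end{proof}

\begin{prop}\label{positive}
Suppose that $\ch k\ne2$, $\cd_2K\le2$ and $K$ is tree-like. Then $\Sha^1(K,T)=0$ for every torus $T$ of dimension at most $3$.
\end{prop}

\begin{proof}
Let $M$ be the cocharacter lattice and $L$ the splitting field, so that $\Gamma\subset GL_3(\Z)$. For odd $\ell$, a Sylow $\ell$-subgroup of $\Gamma$ is cyclic. Over its fixed field, $S$ is a direct factor of a quasi-trivial torus, by the theorem of Endo and Miyata \cite[Prop.~2]{CTS}. By \eqref{brauer} and corestriction, $\Sha^2(K,S)\{\ell\}=0$.

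For $\ell=2$ we check the hypothesis of Corollary \ref{tree}. Let $y\in w$ be a node, and let $A$ be a Sylow $2$-subgroup of $\Gamma_y$. It acts faithfully on the cotangent space at $y$ and preserves the lines of the two branches. So $A=\langle\sigma,\tau\rangle$ is abelian, where $\langle\sigma\rangle=A\cap I_w$ is a Sylow $2$-subgroup of $I_w$.

If $\Phi(A)=0$, then $\R(\Gamma_y,I_w)\{2\}=0$ by \eqref{theta}. Otherwise Lemma \ref{rank3} applies. Since $M^A=0$, the group $(M_{I_w})^{\Gamma_y}$ is finite. The group $M_{I_w}\{2\}$ is a quotient of $(M_\sigma)_{\rm tors}$, so it has order at most $2$ and is fixed by $D_w$. This gives the required surjectivity. We conclude by \eqref{shift}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The upper bounds and the semisimple examples follow from Lemma \ref{groups} and Propositions \ref{four}, \ref{two}, \ref{even} and \ref{loop}.

A connected reductive group of dimension at most $2$ is a torus, and it is rational \cite[\S4.9]{Vo}. Then $S$ is a direct factor of a quasi-trivial torus \cite{CTS}. So \eqref{brauer} and \eqref{shift} give $d(K)\ge3$ for every $K$.

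In the exceptional case, tori of dimension $3$ are covered by Proposition \ref{positive}. The other groups of dimension $3$ are $PGL_1(\mathcal A)$ and $SL_1(\mathcal A)$, for a quaternion algebra $\mathcal A$. The first satisfies the principle by \eqref{brauer}. For the second, $H^1$ is trivial by the Merkurjev--Suslin theorem, since $\cd_2K\le2$.
\end{proof}

\section{Algebraically closed residue fields}\label{closed}

From now on $k$ is algebraically closed of characteristic zero. We fix a copy of $k$ in $R$ and a compatible system of roots of unity.

\subsection{A criterion}

The finite extensions of $K$ have cohomological dimension $2$, index equals exponent over them, and $H^1$ vanishes for simply connected semisimple groups (\cite{CTGP}, \cite[Prop.~2.2]{ILA}). These properties pass to the $K_v$. Over such a field $F$, a connected reductive group $G$ with algebraic fundamental group $M$ satisfies
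$$H^1(F,G)\simeq\ker[H^2(F,S)\to H^2(F,S_P)],$$
functorially in $F$ (\cite[Thm.~8.4]{CT08}; see also \cite{BK}). Hence
\begin{equation}\label{ab}
\Sha^1(K,G)\simeq\Sha^2(K,S).
\end{equation}

Let $\Delta$ be a finite group and $M$ a finitely generated $\Delta$-module. Each continuous homomorphism $\rho:\Gal(\bar K/K)\to\Delta$ defines a torus $S_\rho$ with cocharacter lattice $N$. For commuting $\sigma,\tau\in\Delta$, let $Z(\sigma)$ be the centralizer of $\sigma$, and consider the natural map
$$r_{\sigma,\tau}:\R(Z(\sigma),\langle\sigma\rangle)\to\R(\langle\sigma,\tau\rangle,\langle\sigma\rangle)\simeq\Phi(\langle\sigma,\tau\rangle).$$

\begin{theo}\label{criterion}
The group $\Sha^2(K,S_\rho)$ vanishes for all $\rho$ if and only if the following holds for all commuting $\sigma,\tau\in\Delta$:

\textup{(i)} $r_{\sigma,\tau}$ is onto, when $K$ is tree-like;

\textup{(ii)} $\Phi(\langle\sigma,\tau\rangle)=0$, when $K$ is not tree-like.
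\end{theo}

\begin{proof}
The group $I_w$ is cyclic and central in $D_w$, and $\Gamma_y$ is abelian with $\Gamma_y/I_w$ cyclic. So the conditions are sufficient by Theorem \ref{sha} and Corollary \ref{tree}.

For the converse, note that at a node the isomorphism \eqref{theta} depends only on the characters of $\Gamma_y$ on the conormal lines of $w$ and of the other branch. Indeed, one may choose local equations $a,b$ that are eigenvectors, and Lemmas \ref{tor} and \ref{kottwitz} are compatible with the inclusion $k(a,b)\subset L$. Put $n=|\Delta|$.

Suppose that $K$ is not tree-like and $\Phi(\langle\sigma,\tau\rangle)\ne0$. Take an even cycle and functions $s,t$ as in Proposition \ref{loop}. Let $L=K(\sqrt[n]s,\sqrt[n]t)$, and send the two generators of $\Gamma=(\Z/n)^2$ to $\sigma,\tau$. Above each node $m_i$ the normalization has one point, with parameters $\sqrt[n]s,\sqrt[n]t$. We choose $\Y$ without modifying these points. Each component of the cycle then has the same map to $\Phi(\Gamma)$ at its two nodes. By Theorem \ref{sha}, the alternating sum over the $m_i$ maps $\Sha^2(K,S_\rho)$ onto $\Phi(\Gamma)\ne0$.

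Suppose now that $r_{\sigma,\tau}$ is not onto. Blow up twice as in Example \ref{chart}. We get lines $C,C'$, with coordinates $t,s$, meeting at a node with parameters $(s,t)$. Put $u=s+t$. By Riemann's existence theorem there is a Galois extension $F/k(u)$ with group $Z(\sigma)\times\Z/n$, having a place above $u=0$ with inertia group $\langle(\tau,1)\rangle$. Let $\omega$ be a uniformizer at this place. Put
$$L=F\cdot K(\sqrt[n]{st}),\qquad\Gamma=\Z/n\times Z(\sigma)\times\Z/n,\qquad\rho(i,z,j)=\sigma^iz,$$
where the first factor acts on $\sqrt[n]{st}$. The function $u$ is a coordinate on both $C$ and $C'$. So along both curves the decomposition group is $\Gamma$ and the inertia group is the first factor.

Blow up the node. Let $w$ be the curve above the new line that induces the chosen place of $F$. It meets the curves above $C$ and $C'$ at points $y$ and $y'$. At both points the normalization is regular with parameters $\omega$ and $\sqrt[n]{st}/\omega^2$, and we do not modify it there. Moreover
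$$\Gamma_y=\Gamma_{y'}=D_w=A:=\Z/n\times\langle(\tau,1)\rangle.$$
So $w$ maps diagonally to $\Phi(A)\oplus\Phi(A)$. The curves above $C$ and $C'$ map onto the same subgroup $J$ of the first and second factor respectively, and $\Phi(A)/J\simeq\Coker r_{\sigma,\tau}$. The difference of the two coordinates therefore maps $\Sha^2(K,S_\rho)$ onto $\Coker r_{\sigma,\tau}\ne0$.
\end{proof}

\subsection{Reductive groups and finite modules}

\begin{proof}[Proof of Theorem \ref{complex}(i)]
Write $M=X/X'$, where $X$ is the cocharacter lattice of the based root datum of $G$, and $X'$ is the coroot lattice. The Galois group permutes a basis of $X'$. So a resolution $P\to X$, with kernel $N_X$, also gives a resolution $P\to M$. Its kernel is an extension of $X'$ by $N_X$, which splits because $H^1(H,N_X)=0$ for all $H$. By \eqref{brauer} and \eqref{ab}, $\Sha^1(K,G)\simeq\Sha^1(K,T)$ for the torus $T$ with lattice $X$. Now apply Theorem \ref{main}.
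\end{proof}

\begin{proof}[Proof of Theorem \ref{complex}(ii)]
We use \eqref{shift}, Lemma \ref{algebra} and Theorem \ref{criterion}. Start from the module of Wang's counterexample: $M=\Z/8$, $\sigma=-1$, $\tau=5$. All the relations in Lemma \ref{algebra}(ii) lie in $2M$, so $\Phi(\langle\sigma,\tau\rangle)=M/2M$. This gives an example of order $8$ when $K$ is not tree-like.

Next let $M=\Z/8\oplus\Z/2$, and let $\Delta$ be generated by $\sigma$, $\tau$ and $(a,b)\mapsto(a,a+b)$. The class of $(a,b)$ in $\Phi(\langle\sigma,\tau\rangle)=\Z/2$ is $a\bmod2$. The $\Delta$-invariants of $M_\sigma=M/2M$ have $a$ even. So $r_{\sigma,\tau}$ is not onto, and there is an example of order $16$ over every $K$.

For the lower bounds we may assume that $M$ is an $\ell$-group. If $|M|<16$ and $|M|\ne8$, the Sylow $\ell$-subgroups of $\operatorname{Aut}M$ are cyclic, and $\Phi$ vanishes. It remains to show that $r_{\sigma,\tau}$ is onto when $|M|=8$. This is clear if $\sigma$ acts trivially or if $|M_\sigma|\le2$. Otherwise $(\sigma-1)M=\{0,e\}$. A representative $m$ of a nonzero class satisfies $\tau m=m+e$ and $\sigma\tau m\ne m$, so $\sigma m=m$. The image of $M^\sigma$ in $M_\sigma$ has order $2$, and is therefore fixed by $Z(\sigma)$.
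\end{proof}

\subsection{Semisimple groups}

\begin{proof}[Proof of Theorem \ref{complex}(iii)]
The examples are given by Theorem \ref{main}. Let $G$ be semisimple of rank at most $7$. Its fundamental group $M$ lies in the fundamental group $V$ of the adjoint group. Let $\Delta$ be the group of automorphisms of the Dynkin diagram that preserve $M$.

For odd $\ell$, at most three components contribute to $V\{\ell\}$, none of type $D_4$. So any $\ell$-subgroup of $\Delta$ acts on $V\{\ell\}$ through a cyclic group. We may therefore replace $M$ and $V$ by their $2$-primary parts. Suppose $\Phi(\langle\sigma,\tau\rangle)\ne0$, and let $A$ be the Sylow $2$-subgroup of $\langle\sigma,\tau\rangle$. Then $\Phi(A)\ne0$. By Theorem \ref{criterion}, it suffices to show that the rank is at least $6$ and that $r_{\sigma,\tau}$ is onto. Below, (a) and (b) refer to Lemma \ref{algebra}(iii).

If $A$ acts trivially on a direct summand of $V$, Lemma \ref{algebra}(ii) shows that projecting $M$ to the complementary summand does not change $\Phi(A)$. If $Z(\sigma)$ preserves the decomposition and acts trivially on that summand too, the image of $r_{\sigma,\tau}$ is also unchanged.

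Consider the orbits of components on whose contribution to $V$ the group $A$ acts nontrivially. Each is of type $A_3^2$ or $A_1^4$, or else $A$ acts on its contribution through a character of order $2$. By (b), three cases remain.
\begin{itemize}
\item[$(\alpha)$] There is one orbit, $A_3^2$ or $A_1^4$, on which $A$ acts through $(\Z/2)^2$.
\item[$(\beta)$] There are three orbits, with three distinct characters.
\item[$(\gamma)$] There is an orbit $A_1^4$ as in $(\alpha)$, and one further orbit.
\end{itemize}

\emph{Case $(\alpha)$ does not occur.} Here $V$ is the local ring $(\Z/4)[\Z/2]$ or $\F_2[(\Z/2)^2]$. Take generators $a,b$ of the image of $A$, with $a=-1$ in the first case. Condition (a) holds for $M=V$. The maximal ideal is spanned by elements fixed by $b$ or by $ab$. The other submodules have order at most $4$, and (b) applies to them.

In cases $(\beta)$ and $(\gamma)$ the diagram is $A_1^6$, $A_1^4A_3$ or $A_1^7$, so the rank is at least $6$. The group $A$ is $(\Z/2)^2$ and its centralizer is a $2$-group, so $A=\langle\sigma,\tau\rangle$.

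For $A_1^7$, suppose that $Z(\sigma)$ moves the vertex fixed by $A$. Then $\sigma$ fixes three vertices, $\tau$ exchanges two of them, and $Z(\sigma)$ contains a $3$-cycle on them. This cycle splits $M$ into a submodule of $\F_2^4\oplus\F_2$ and a module of order at most $4$. By $(\alpha)$ and (b) we get $\Phi(A)=0$, a contradiction. So $Z(\sigma)$ fixes that vertex, and we may discard it.

An orbit $A_1^2$ or $A_3$ contributes a summand $V_i$ of order $4$. It has an element $e_i$ of order $2$, with quotient map $\pi_i:V_i\to\F_2$, such that $(a-1)z=\pi_i(z)e_i$ whenever $a$ acts nontrivially on $V_i$.

\emph{Case $(\beta)$.} Number the summands so that $\sigma$ acts nontrivially on $V_1,V_2$, and $\tau$ on $V_1,V_3$. By (a), $(\sigma-1)M\cap(\tau-1)M=\langle e_1\rangle$. So $\Phi(A)$ is generated by any $m$ with $(\tau-1)m=e_1$, and no such $m$ is fixed by $\sigma\tau$. Hence the image of $M$ under $(\pi_1,\pi_2,\pi_3)$ contains $(1,1,0)$ and $(1,0,1)$, but not $(1,0,0)$.

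It follows that $M$ contains all the $e_i$, and we may take $m$ in $M\cap(V_1\oplus V_2)$. This group is stable under $Z(\sigma)$ and contains $(\sigma-1)M=\langle e_1,e_2\rangle$ with index $2$. So the image of $m$ in $M_\sigma$ is fixed by $Z(\sigma)$.

\emph{Case $(\gamma)$.} Write $V=\F_2[A]\oplus V_3$, and let $a_0\ne1$ be the element of $A$ that acts trivially on $V_3$. If $M$ projects onto $\F_2[A]$, then (a) holds for a pair of generators containing $a_0$. If the projection has order at most $4$, then (b) applies. So the projection is the augmentation ideal $J$.

Let $e\in J$ be the sum of the elements of $A$. For $z\in J$ write $(a-1)z=\lambda_a(z)e$. The $\lambda_a$ with $a\ne1$ are the three nonzero invariant linear forms on $J$. Since $\Phi(A)$ vanishes for $J$ and for $J\oplus V_3$, we must have
$$M=\{(z,z_3)\in J\oplus V_3:\ \lambda_a(z)=\pi_3(z_3)\}$$
for some $a\ne1$. If $a\ne a_0$, then $(a_0-1)M=\langle e\rangle$ and $(a-1)M=\langle e+e_3\rangle$, and (a) applies. So $a=a_0$.

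If $\sigma=a_0$, then $\Phi(A)$ is generated by $\ker\lambda_{a_0}=(\sigma-1)V$. This group has order $2$ modulo $(\sigma-1)M$, so its image in $M_\sigma$ is fixed by $Z(\sigma)$.

If $\sigma\ne a_0$, then $M_\sigma=J/\langle e\rangle$. The group $Z(\sigma)$ preserves the two summands of $V$. This is clear for $A_1^4A_3$. For $A_1^6$ it holds because $e_3$ is the only $\sigma$-invariant element of $M$ with exactly two nonzero coordinates. Hence $Z(\sigma)$ fixes the two independent forms $\lambda_\sigma$ and $\lambda_{a_0}$, and acts trivially on $M_\sigma$. So $r_{\sigma,\tau}$ is onto in every case.
\end{proof}

\end{document}
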